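\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{A curvature gap for compact ancient K\"ahler--Ricci flows}
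\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal curvature of a compact ancient K\"ahler--Ricci flow with nonnegative bisectional curvature cannot decay like a power of $|t|$ as $t\to-\infty$ unless the flow is locally symmetric. No noncollapsing hypothesis is needed. On $\bbP^n$, every such flow other than the shrinking Fubini--Study metric has maximal curvature $|t|^{o(1)}$ and diameter $|t|^{1-o(1)}$. The proof rests on a monotonicity formula for the length of short loops, weighted by the Ricci potential.
\end{abstract}

\maketitle

\section{Introduction}

An \textbf{ancient K\"ahler--Ricci flow} on a complex manifold $M$ is a family of K\"ahler forms $\omega(t)$, defined for all sufficiently negative $t$, such that
\begin{equation}\label{eq:KRF}
\partial_t\omega=-\rho ,
\end{equation}
where $\rho$ is the Ricci form of $\omega$. We write $R=\tr_\omega\rho$ for half the Riemannian scalar curvature. Throughout, $M$ is compact and connected, of complex dimension $n$, and every $\omega(t)$ has nonnegative holomorphic bisectional curvature. For short, we call such a flow an \textbf{ancient solution}.

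By Cao's Harnack inequality \cite{Cao92}, the function $\max_M R(\cdot,t)$ of an ancient solution is nondecreasing in $t$. On a shrinking Hermitian symmetric space it is comparable to $|t|^{-1}$, and on the King--Rosenau solution on $\bbP^1$ it has a positive limit as $t\to-\infty$. We ask which rates can occur in between.

Our main result is

\begin{thm}\label{thm:main}
Let $(M,\omega(t))$ be an ancient solution, and suppose that for some $\varepsilon>0$ and some sequence $t_k\to-\infty$ we have $\max_M R(\cdot,t_k)\le|t_k|^{-\varepsilon}$. Then every $\omega(t)$ is locally symmetric.
\end{thm}

Previously this conclusion was known for $\kappa$-noncollapsed solutions \cite{DZ,Li}, and for $n=1$ it follows from the classification in \cite{DHS}. The theorem determines all possible power laws.

\begin{cor}\label{cor:exponent}
For every non-flat ancient solution the limit
\[
\lim_{t\to-\infty}\frac{\log\max_M R(\cdot,t)}{\log|t|}
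\]
exists. It equals $-1$ if the solution is locally symmetric and $0$ otherwise.
\end{cor}

Both values occur in every dimension, as products with the King--Rosenau solution show. Mok's uniformization theorem \cite{Mok} reduces these statements to projective space, where we prove a quantitative version.

\begin{thm}\label{thm:Pn}
There is a constant $C=C(n)$ with the following property. Put
\[
E(t)=\exp\Big(C(\log|t|)^{1-\frac1{4n+2}}\Big).
\]
If an ancient solution on $\bbP^n$ is not a shrinking Fubini--Study metric, then for all sufficiently negative $t$
\[
\max R(\cdot,t)\ge \frac1{E(t)},\qquad
\diam(\bbP^n,\omega(t))\ge\frac{|t|}{E(t)},\qquad
\inj(\bbP^n,\omega(t))\le E(t).
\]
\end{thm}

The diameter is always $O(|t|)$, so it grows either like $|t|^{1/2}$ or like $|t|^{1-o(1)}$. We expect that $E(t)$ can be replaced by a constant depending on the solution, but we do not prove this. Nor do we classify the non-symmetric solutions.

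\subsection{Motivation}

Ancient solutions are the blow-up limits of the Ricci flow, and the rate at which their curvature decays is the first invariant used to tell them apart. In the Riemannian setting there are rates strictly between $|t|^{-1}$ and $1$. Perelman's ovals on $S^3$ have positive curvature, and their maximal curvature is comparable to $|t|^{-1}\log|t|$ \cite{ABDS}.

In the K\"ahler setting the noncollapsed solutions are symmetric, so all the interesting ones are collapsed. The standard tools are then unavailable: the entropy is unbounded, and Perelman's construction does not produce a smooth asymptotic shrinker. Even for $n=1$, the classification of Daskalopoulos--Hamilton--\v{S}e\v{s}um \cite{DHS} needs a separate isoperimetric argument to show that a solution whose backward limit degenerates completely is round. Theorem~\ref{thm:main} is a version of that step in all dimensions, under the assumption of power decay. In particular it rules out collapsed K\"ahler analogues of the ovals.

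\subsection{Related work}

Ni \cite{Ni} proved that ancient K\"ahler--Ricci flows with bounded nonnegative bisectional curvature have zero asymptotic volume ratio unless they are flat, and he classified the shrinkers with this curvature condition. Deng--Zhu \cite{DZ} classified the compact $\kappa$-noncollapsed solutions, and Li \cite{Li} classified all complete $\kappa$-noncollapsed ones. Li also showed, without any noncollapsing assumption, that the complex sectional curvature of an ancient solution is nonnegative. We use both of his theorems.

Recent work on the collapsed case concerns steady solitons. Apostolov--Cifarelli \cite{AC} and Chan--Conlon--Lai \cite{CCL} constructed positively curved examples that are not unitarily invariant. In complex dimension two, Zhang \cite{Zhang} classified the steady solitons with nonnegative bisectional curvature. Tran \cite{Tran} proved that for simply connected steady surfaces with proper potential and periodic Killing field, decay of the scalar curvature improves to linear decay. Both papers pass to K\"ahler quotients of real dimension two. Tran's estimate, like the one in \cite{DHS}, comes from an isoperimetric comparison going back to Hamilton \cite{Ham} (see also \cite{AB}). That comparison is specific to real dimension two.

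\subsection{Methods and Outline}

As in Hamilton's estimate, the aim is to show that a thin neck stays thin when time runs backward. We measure necks by short loops. Synge's variation of a closed geodesic with unit tangent $T$ along $JT$ controls the holomorphic sectional curvature of $T$. By Li's theorem this controls $\Ric(T,T)$, and hence the rate at which the loop grows. However, the same variation shows that no closed geodesic is a local minimum of length: a loop can always be shortened by sliding it toward a region of high curvature. We therefore have to confine the loops.

In Section~\ref{sec:potential} we integrate the Harnack inequality in time to obtain a sharp estimate for a function $Q$, which is essentially the Ricci potential. It is modeled on Perelman's estimates for the Ricci potential \cite{ST} and for the reduced distance \cite{Per}. The minimum points of $Q$ play the role of the Ricci vertices of Jian--Song--Tian \cite{JST}.

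In Section~\ref{sec:loops} we minimize the length weighted by $(1-Q/a)^{-1}$, which keeps the loops inside $\{Q<a\}$. For this weight the large terms in the second variation cancel against the time derivative of $Q$. The minimal weighted length therefore grows at most like $|t|^{1/2}$, however hard the minimizer presses against the barrier $\{Q=a\}$. It grows much more slowly when the minimizer stays away from the barrier.

In Section~\ref{sec:averaging} we show that the minimizer stays away from the barrier for most values of $a$. This combines a packing argument for directions of minimizing geodesics, in the manner of Gromov \cite{Gro}, with a contraction of Sharafutdinov type \cite{Sha,Pet}. We have no control over how the exceptional values of $a$ move in time, so we average over $a$. Section~\ref{sec:proofs} iterates the resulting estimate and deduces the theorems.

\section{The Ricci potential of an ancient solution}\label{sec:potential}

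\subsection{Setup and Definitions}

Until Section~\ref{sub:applications} we let $M=\bbP^n$. Since $b_2(M)=1$, an ancient solution extends forward until its K\"ahler class vanishes \cite{Cao85}, and its bisectional curvature stays nonnegative \cite{Ban,Mok}. We translate time so that the extinction time is $0$ and put $\tau=-t\in(0,\infty)$. With $g=g_\tau$ the Riemannian metric,
\[
\partial_\tau g=\Ric,\qquad [\omega]=\tau[\rho],\qquad \partial_\tau\rho=-\ddb R .
\]
In particular $g_\tau$ is nondecreasing in $\tau$, the volume of $M$ is a dimensional constant times $\tau^n$, and the average of $R$ is $n/\tau$.

\begin{notation}
The letters $c,C$ denote positive constants depending only on $n$, which may change from line to line. Constants with subscripts are fixed. Gradients, Hessians and norms are Riemannian, while $\Delta=\tr_\omega\ddb$. Thus
\[
\ddb u\,(v,Jv)=\tfrac12\big(\Hess u(v,v)+\Hess u(Jv,Jv)\big),\qquad \rho(v,Jv)=\Ric(v,v).
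\]
For a unit vector $v$ we write $H(v)=\Rm(v,Jv,Jv,v)$ for the holomorphic sectional curvature. We set $K(\tau)=\max_M R(\cdot,\tau)$, and $D^+$ denotes the upper right Dini derivative.
\end{notation}

We use the following known results.

\begin{enumerate}
\item[(A)] (Cao \cite{Cao92}.) For every real tangent vector $v$,
\[
-\partial_\tau R+dR(v)+\tfrac12\Ric(v,v)\ge0 .
\]
\item[(B)] (Li \cite[Thm.~3.3]{Li}.) The complex sectional curvature is nonnegative, that is, the curvature operator is nonnegative on $\zeta\wedge\eta$ for all $\zeta,\eta\in T_xM\otimes\bbC$.
\item[(C)] (Perelman, see \cite{ST}.) The function $\tau R$ is bounded on $M\times(0,1]$.
\item[(D)] (Futaki \cite{Fut}.) Suppose that a K\"ahler form $\omega'$ on $M$ satisfies $\rho(\omega')+\ddb f=\omega'$, and let $\mu$ be the probability measure proportional to $e^{-f}\omega'^n$. Then $\operatorname{Var}_\mu(u)\le\frac12\int|\nabla u|^2d\mu$ for all real Lipschitz $u$. By Gromov--Milman \cite{GM}, it follows that a $1$-Lipschitz function $u$ with median $m$ satisfies $\mu(|u-m|\ge s)\le Ce^{-cs}$.
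\item[(E)] (Li \cite[Thm.~1.1]{Li}; the compact case is in \cite{DZ}.) A $\kappa$-noncollapsed ancient solution is Hermitian symmetric. Here $\kappa$-noncollapsed means that $\vol B(x,r)\ge\kappa r^{2n}$ for every ball, at every time, on which the scalar curvature is at most $r^{-2}$.
\end{enumerate}

\begin{lem}\label{lem:curv}
The sectional curvatures lie in $[0,R]$, and for every unit vector $v$
\begin{equation}\label{eq:CS}
0<\Ric(v,v)^2\le nR\,H(v).
\end{equation}
\end{lem}

\begin{proof}
By (B) the sectional curvature is nonnegative, so a plane containing $v$ has curvature at most $\Ric(v,v)\le R$. Since $\int\rho^n>0$, the Ricci tensor is positive at some point at every time. The strong maximum principle \cite{Ban} then makes it positive everywhere.

For a second unit vector $e$ put $Z=(v-iJv)/\sqrt2$ and $W=(e-iJe)/\sqrt2$. For real $\lambda$, the $(1,1)$-part of $(Z+\lambda\bar W)\wedge(\bar Z+W)$ is $i(v\wedge Jv-\lambda\, e\wedge Je)$, and the other parts lie in the kernel of the curvature operator. Hence (B) gives
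\[
H(v)-2\lambda\Rm(v,Jv,Je,e)+\lambda^2H(e)\ge0\quad\text{for all }\lambda,
\]
so $\Rm(v,Jv,Je,e)^2\le H(v)H(e)$. Now let $e_1,\dots,e_n$ be a unitary frame. Then $\Ric(v,v)=\sum_j\Rm(v,Jv,Je_j,e_j)$ and $\sum_jH(e_j)\le R$, and \eqref{eq:CS} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The integrated Harnack inequality}

\begin{defn}
We set
\[
w(x,\tau)=\int_0^\tau\sigma R(x,\sigma)\,d\sigma\ge0,\qquad Q=\frac{\tau+w}{\tau^2}.
\]
\end{defn}

The integral converges uniformly by (C).

\begin{lem}\label{lem:w}
The function $w$ is smooth and satisfies
\begin{equation}\label{eq:w}
\omega=\tau\rho+\ddb w,\qquad \tau^2R+\tfrac12|\nabla w|^2\le2w .
\end{equation}
\end{lem}

\begin{proof}
Let $w_\epsilon=\int_\epsilon^\tau\sigma R\,d\sigma$. The form $\omega-\tau\rho-\ddb w_\epsilon$ has zero $\tau$-derivative, so it equals $\omega_\epsilon-\epsilon\rho_\epsilon$. Both $\omega_\epsilon$ and $\epsilon\rho_\epsilon$ are nonnegative forms of mass $O(\epsilon)$, so they tend to zero as currents. This proves the first identity. Elliptic regularity shows that each $w(\cdot,\tau)$ is smooth, and then $w$ is jointly smooth because $\partial_\tau w=\tau R$.

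Fix a smooth vector field $v$. Apply (A) at time $\sigma$ to $v/\sigma$, multiply by $\sigma^2$ and integrate over $[\epsilon,\tau]$. Using $\int_\epsilon^\tau\Ric\,d\sigma\le g_\tau$ we obtain
\[
-\tau^2R(\cdot,\tau)+\epsilon^2R(\cdot,\epsilon)+2w_\epsilon+dw_\epsilon(v)+\tfrac12g_\tau(v,v)\ge0 .
\]
Let $\epsilon\to0$ in the sense of distributions and take $v=-\nabla w(\cdot,\tau)$.
\end{proof}

In terms of $Q$, the lemma reads as follows.

\begin{cor}\label{cor:Q}
For every unit vector $v$,
\begin{gather}
Q\ge\frac1\tau,\qquad R\le2Q,\qquad |\nabla\sqrt Q|\le\frac1\tau, \label{eq:Q1}\\
\partial_\tau Q\le-\frac\tau2|\nabla Q|^2, \label{eq:Q2}\\
\tau\Ric(v,v)=1-\frac{\tau^2}2\big(\Hess Q(v,v)+\Hess Q(Jv,Jv)\big). \label{eq:Q3}
\end{gather}
\end{cor}

\begin{proof}
The inequality in \eqref{eq:w} says that $R+\frac12\tau^2|\nabla Q|^2\le2Q-2/\tau$. This gives \eqref{eq:Q1}, and also \eqref{eq:Q2} because $\tau\partial_\tau Q=1/\tau+R-2Q$. Equation \eqref{eq:Q3} is the identity in \eqref{eq:w} evaluated on $(v,Jv)$.
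\end{proof}

\subsection{Growth of the potential}

We call a minimum point of $Q(\cdot,\tau)$ a \textbf{center} at time $\tau$.

\begin{prop}\label{prop:center}
There is $C_1=C_1(n)\ge1$ such that for every center $o$ at time $\tau$ and every $x\in M$
\begin{equation}\label{eq:center}
\frac{d_\tau(o,x)}{C_1\tau}\le\sqrt{Q(x,\tau)}\le\sqrt{\frac{n+1}\tau}+\frac{d_\tau(o,x)}\tau .
\end{equation}
\end{prop}

\begin{proof}
The trace of \eqref{eq:w} is $\partial_\tau w=\tau R=n-\Delta w$. Hence $D^+\min w\le n$, so $\min w\le n\tau$. The upper bound now follows from \eqref{eq:Q1}. We prove the lower bound in two steps.

\subsubsection*{Step 1: Two points with $w\le(3n+1)\tau$ have distance at most $C\sqrt\tau$.}
We work with the metric $g/\tau$ and the function $f=w/\tau\ge0$, so that (D) applies and $|\nabla f|^2\le4f$. Let $p$ be a point with $f(p)\le3n+1$. Then $f\le C$ on $B(p,1)$. Together with $f\ge0$ and the Bishop--Gromov inequality this gives
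\[
\mu(B(p,r))\le Cr^{2n}\mu(B(p,1))\qquad\text{for }r\ge1 .
\]
Let $m$ be a median of $d(p,\cdot)$. If $m\ge1$, then (D) gives $\mu(B(p,1))\le Ce^{-cm}$, and so
\[
\tfrac12\le\mu(B(p,m+1))\le C(m+1)^{2n}e^{-cm}.
\]
Therefore $m\le C$ in all cases. By (D) again, $\mu(B(p,C))>\frac12$ for a suitable $C$. Two such balls must intersect.

\subsubsection*{Step 2: Moving to an earlier time.}
Fix $\tau$ and $p\in M$, and let $U=d_\tau(p,\cdot)^2$. Since $\sec\ge0$, we have $\ddb U\le2\omega_\tau$ in the barrier sense. As $\omega_\tau\le\omega_\sigma$, this gives $\Delta_\sigma U\le2n$ for all $\sigma\ge\tau$. At a minimum point of $w(\cdot,\sigma)+U$ we thus have $\partial_\sigma w=n-\Delta_\sigma w\le3n$. Consequently
\[
\min_M\big(w(\cdot,\sigma)+U\big)\le w(p,\tau)+3n\sigma\qquad\text{for }\sigma\ge\tau .
\]
Take $\sigma=\tau^2Q(x,\tau)=\tau+w(x,\tau)$, and apply this to $p=x$ and to $p=o$. In both cases $w(p,\tau)\le\sigma$. We obtain points $x',o'$ with $w(\cdot,\sigma)\le(3n+1)\sigma$ such that $d_\tau(x,x')$ and $d_\tau(o,o')$ are at most $C\sqrt\sigma$. By Step 1, $d_\tau(x',o')\le d_\sigma(x',o')\le C\sqrt\sigma$. Hence $d_\tau(o,x)\le C\sqrt\sigma$, as claimed.
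\end{proof}

\section{Weighted length of essential loops}\label{sec:loops}

\subsection{Essential loops}

Let $\conj_\tau(x)$ be the conjugate radius of $g_\tau$ at $x$, and put $r_x=\frac15Q(x,\tau)^{-1/2}$. By \eqref{eq:Q1} we have $\sqrt Q\le\frac65\sqrt{Q(x,\tau)}$ on $B(x,r_x)$, so $\sec\le3Q(x,\tau)$ there. The Rauch comparison theorem gives
\begin{equation}\label{eq:conj}
\conj_\tau(x)\ge\max\Big\{\tfrac15Q(x,\tau)^{-1/2},\ \pi K(\tau)^{-1/2}\Big\}.
\end{equation}

\begin{defn}
A \textbf{loop} is a closed Lipschitz curve $\gamma\colon[0,1]\to M$. We write $L(\gamma)$ for its length at the time under consideration. If $L(\gamma)<\conj_\tau(\gamma(0))$, then $\gamma$ has a unique lift under $\exp_{\gamma(0)}$ starting at the origin. We call $\gamma$ \textbf{essential} at time $\tau$ if it satisfies this length bound and its lift is not closed.
\end{defn}

The endpoint of the lift of an essential loop defines a geodesic loop of length at most $L(\gamma)$. Hence $L(\gamma)\ge2\inj(M,g_\tau)$.

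\begin{lem}\label{lem:stable}
Let $\tau_k\to\tau$ and let $\gamma_k\to\gamma$ uniformly. Suppose that the length of $\gamma_k$ at time $\tau_k$ is at most $r$, where $r<\conj_\tau(\gamma(0))$. Then for large $k$, the loop $\gamma_k$ is essential at time $\tau_k$ if and only if $\gamma$ is essential at time $\tau$.
\end{lem}

\begin{proof}
The exponential maps at $(\gamma_k(0),\tau_k)$ converge smoothly to the one at $(\gamma(0),\tau)$, which is an immersion on a ball of radius larger than $r$. All the lifts lie in the closed ball of radius $r$ by the Gauss lemma, so they converge uniformly. The endpoint of each lift is either zero or has norm at least twice the injectivity radius, and the latter is bounded below uniformly in $k$.
\end{proof}

The next lemma is the Synge--Klingenberg estimate.

\begin{lem}\label{lem:synge}
If $\gamma$ is essential at time $\tau$, then $K(\tau)\ge\pi^2/L(\gamma)^2$.
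\end{lem}

\begin{proof}
Suppose that $L(\gamma)<\pi K(\tau)^{-1/2}$. By \eqref{eq:conj}, Lemma~\ref{lem:stable} and the Arzel\`a--Ascoli theorem there is a shortest essential loop, and it minimizes length among all nearby loops. It is therefore a closed geodesic with nonnegative second variation. If $T$ is its unit tangent, then $JT$ is parallel, and the second variation along $JT$ is $-\oint H(T)\,ds$. This is negative by \eqref{eq:CS}.
\end{proof}

\subsection{The monotonicity formula}

We fix $c_1=1/(40C_1)$, with $C_1$ from Proposition~\ref{prop:center}.

\begin{defn}
For $a>0$ the \textbf{weighted length} of a loop is
\[
\cL_a(\gamma,\tau)=\oint_\gamma\frac{ds}{1-Q/a},
\]
where the weight is $+\infty$ on $\{Q\ge a\}$. Let $m(a,\tau)\in(0,\infty]$ be the infimum of $\cL_a(\cdot,\tau)$ over all essential loops, and put
\[
\theta(a,\tau)=\min\Big\{0,\ \log\frac{\sqrt a\,m(a,\tau)}{c_1}\Big\}.
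\]
\end{defn}

We have $L\le\cL_a$. Since $Q$ is Lipschitz, a nonconstant loop of finite weighted length lies in $\{Q<a\}$. The function $m$ is nonincreasing in $a$, so $\theta$ is measurable in $a$.

\begin{lem}\label{lem:exist}
If $\theta(a,\tau)<0$, then $m(a,\tau)$ is attained. Every minimizer is a closed geodesic of the metric $(1-Q/a)^{-2}g_\tau$ with nonnegative second variation. Moreover $\theta(a,\cdot)$ is lower semicontinuous.
\end{lem}

\begin{proof}
Let $\tau_k\to\tau$, and let $\gamma_k$ be essential at time $\tau_k$ with $\cL_a(\gamma_k,\tau_k)\le c_1/\sqrt a$. Parametrize these loops with constant speed. A subsequence converges uniformly to a loop $\gamma$ in $\{Q\le a\}$. On that set $\conj_\tau\ge1/(5\sqrt a)>c_1/\sqrt a$, so $\gamma$ is essential by Lemma~\ref{lem:stable}. The weight is an increasing limit of continuous functions of $(x,\tau)$, and hence $\cL_a(\gamma,\tau)\le\liminf\cL_a(\gamma_k,\tau_k)$.

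This proves lower semicontinuity, and taking $\tau_k=\tau$ gives a minimizer. By Lemma~\ref{lem:stable}, any nearby loop of smaller weighted length would be essential too. So a minimizer is a local minimum of $\cL_a$ among all loops.
\end{proof}

\begin{prop}\label{prop:mono}
Suppose that $\theta(a,\tau)<0$, and let $\gamma$ be a minimizer. Then
\begin{enumerate}
\item[(i)] $\tau\,\partial_\tau\log\cL_a(\gamma,\tau)\le\frac12$;
\item[(ii)] if $Q\le\delta a$ on $\gamma$ for some $\delta\le\frac12$, then $\tau\,\partial_\tau\log\cL_a(\gamma,\tau)\le\sqrt{20n\delta}$.
\end{enumerate}
Here $\gamma$ is held fixed when differentiating.
\end{prop}

\begin{proof}
Write the weight as $e^u$ and put $\lambda=1/(a-Q)$, so that
\[
e^u=a\lambda,\qquad du=\lambda\,dQ,\qquad \Hess u=\lambda\Hess Q+du\otimes du .
\]
Parametrize $\gamma$ by $g_\tau$-arclength, with unit tangent $T$, and let primes denote derivatives along $\gamma$. We abbreviate $\cL=\cL_a(\gamma,\tau)$ and $H=H(T)$, and omit $ds$.

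\subsubsection*{Step 1: The first variation.}
The geodesic equation says that $k:=\nabla_TT$ equals $\lambda\nabla^\perp Q$, where $\nabla^\perp$ is the component of the gradient normal to $T$. Since $Q''=\Hess Q(T,T)+\langle\nabla Q,k\rangle$, an integration by parts gives
\begin{equation}\label{eq:first}
\oint e^u\Hess Q(T,T)=-\oint e^u\lambda\big(Q'^2+|\nabla^\perp Q|^2\big)=-\oint e^u\lambda|\nabla Q|^2 .
\end{equation}

\subsubsection*{Step 2: The second variation.}
Let $X=\phi JT$ for a smooth function $\phi$ along $\gamma$, and consider the loops $\exp(\epsilon X)$. The second derivative of their weighted length at $\epsilon=0$ is
\[
\oint e^u\Big[(Xu)^2+\Hess u(X,X)+2(Xu)\langle\nabla_TX,T\rangle+|\nabla_TX|^2-\langle\nabla_TX,T\rangle^2-\phi^2H\Big].
\]
Put $k_J=\langle k,JT\rangle=du(JT)$. From $\nabla_TX=\phi'JT+\phi Jk$ we get
\[
Xu=\phi k_J,\qquad\langle\nabla_TX,T\rangle=-\phi k_J,\qquad|\nabla_TX|^2=\phi'^2+\phi^2|k|^2 .
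\]
Also $\Hess u(JT,JT)=\lambda\Hess Q(JT,JT)+k_J^2$. Stability therefore reads
\[
\oint e^u\Big[\phi'^2+\phi^2\big(\lambda\Hess Q(JT,JT)+|k|^2-k_J^2-H\big)\Big]\ge0 .
\]
Choose $\phi=\sqrt{a-Q}$. Then $e^u\phi^2=a$, while $\phi'^2=\frac14\lambda Q'^2$ and $\phi^2|k|^2=\lambda|\nabla^\perp Q|^2$. Dropping the term $-k_J^2$ we obtain
\begin{equation}\label{eq:second}
a\oint H\le\oint e^u\Hess Q(JT,JT)+\oint e^u\lambda|\nabla Q|^2 .
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:Q3} yields
\begin{equation}\label{eq:key}
\tau\oint e^u\Ric(T,T)+\frac{a\tau^2}2\oint H\le\cL+\tau^2\oint e^u\lambda|\nabla Q|^2 .
\end{equation}

\subsubsection*{Step 3: The time derivative.}
The length element evolves by $\partial_\tau ds=\frac12\Ric(T,T)\,ds$. By \eqref{eq:Q2},
\begin{equation}\label{eq:time}
\begin{aligned}
2\tau\,\partial_\tau\cL&=\oint e^u\big(\tau\Ric(T,T)+2\tau\lambda\,\partial_\tau Q\big)\\
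&\le\tau\oint e^u\Ric(T,T)-\tau^2\oint e^u\lambda|\nabla Q|^2 .
\end{aligned}
\end{equation}
The right-hand side is at most $\cL$ by \eqref{eq:key}. This proves (i).

Under the hypothesis of (ii) we have $e^u\le2$, and $\tau^2\lambda|\nabla Q|^2\le4Q/(a-Q)\le4$ by \eqref{eq:Q1}. So \eqref{eq:key} gives $\oint H\le10\cL/(a\tau^2)$. Since $R\le2\delta a$ on $\gamma$, the inequality \eqref{eq:CS} implies
\[
\oint\Ric(T,T)\le\Big(2n\delta a\,L(\gamma)\oint H\Big)^{1/2}\le\frac{\sqrt{20n\delta}}\tau\,\cL .
\]
Finally \eqref{eq:time} gives $\tau\partial_\tau\cL\le\tau\oint\Ric(T,T)$, which proves (ii).
\end{proof}

\begin{cor}\label{cor:mono}
For each $a$, the function $\theta(a,\tau)-\frac12\log\tau$ is nonincreasing in $\tau$. If $\theta(a,\tau)=0$, or if some minimizer lies in $\{Q\le\delta a\}$ with $\delta\le\frac12$, then $\tau D^+\theta(a,\tau)\le\sqrt{20n\delta}$.
\end{cor}

\begin{proof}
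Where $\theta=0$ we have $D^+\theta\le0$, because $\theta\le0$ everywhere. Where $\theta<0$, a minimizer remains essential at nearby times, so the bounds of Proposition~\ref{prop:mono} hold for $\tau D^+\theta$. A lower semicontinuous function with $D^+\le0$ everywhere is nonincreasing.
\end{proof}

\section{Averaging over the barrier}\label{sec:averaging}

\subsection{Regular scales}

In this subsection we fix $\tau$ and a center $o$. Let $S(r)$ be the set of unit vectors $v\in T_oM$ for which $s\mapsto\exp_o(sv)$ is minimizing on $[0,r]$. These sets decrease as $r$ grows.

\begin{defn}
Let $0<\eta\le\frac12$. A radius $r$ is \textbf{$\eta$-regular} if every vector in $S(r)$ makes an angle of at most $\eta$ with some vector in $S(r/\eta)$.
\end{defn}

\begin{lem}\label{lem:packing}
The radii that are not $\eta$-regular can be covered by at most $C\eta^{1-2n}$ intervals of the form $[\eta r_j,r_j/\eta]$.
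\end{lem}

\begin{proof}
Let $r_1,\dots,r_N$ be such radii, with $r_{j+1}\ge r_j/\eta$. Choose $v_j\in S(r_j)$ making an angle greater than $\eta$ with every vector of $S(r_j/\eta)$. That set contains $v_l$ for all $l>j$. The $v_j$ are thus $\eta$-separated in $S^{2n-1}$, and so $N\le C\eta^{1-2n}$. Now take a family with $N$ maximal.
\end{proof}

We fix $C_2=16(\sqrt{n+1}+1)^2$.

\begin{prop}\label{prop:regular}
Let $0<\delta\le\frac12$. There is a finite union of intervals $\mathcal E\subset(0,\infty)$, depending on $\tau$ and $\delta$, with
\[
\int_{\mathcal E}\frac{da}a\le C\delta^{-2n}
\]
and with the following property. If $a\notin\mathcal E$, $\delta a\tau\ge C_2$ and $\theta(a,\tau)<0$, then every minimizer of $\cL_a(\cdot,\tau)$ lies in $\{Q\le\delta a\}$.
\end{prop}

\begin{proof}
Put $\eta=\delta/(8C_1)$. Let $\mathcal E$ be the set of those $a$ for which the interval
\[
I_a=\big[\tfrac12\tau\sqrt{\delta a},\ C_1\tau\sqrt a\big]
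\]
meets one of the intervals of Lemma~\ref{lem:packing}. Each of those contributes at most $C\log(1/\delta)$ to $\int_{\mathcal E}da/a$, which gives the stated bound.

Let $a$ be as in the statement, and suppose that a minimizer $\gamma$ has a point where $Q>\delta a$. We will construct an essential loop of smaller weighted length. Write $L=L(\gamma)$, $x=\gamma(0)$ and $r=d(o,x)$.

\subsubsection*{Step 1: Locating the loop.}
We have $L\le c_1/\sqrt a\le\sqrt\tau$, and the choice of $C_2$ means that
\begin{equation}\label{eq:small}
\frac{\sqrt{n+1}+1}{\sqrt\tau}\le\frac14\sqrt{\delta a}.
\end{equation}
By \eqref{eq:Q1}, the oscillation of $\sqrt Q$ on $\gamma$ is at most $L/\tau\le\frac18\sqrt{\delta a}$. Hence $\sqrt Q\ge\frac78\sqrt{\delta a}$ on $\gamma$, and
\begin{equation}\label{eq:old}
\cL_a(\gamma,\tau)\ge\frac L{1-\delta/2}.
\end{equation}
Since also $Q(x)<a$, the bounds \eqref{eq:center} and \eqref{eq:small} show that $r\in I_a$. So $r$ is $\eta$-regular.

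\subsubsection*{Step 2: Moving the loop toward the center.}
Write $x=\exp_o(rv)$ with $v\in S(r)$, and choose $v'\in S(r/\eta)$ within angle $\eta$ of $v$. Put $x'=\exp_o(rv')$ and $z=\exp_o(rv'/\eta)$. Toponogov's theorem gives $d(x,x')\le\eta r$.

Since $\sec\ge0$, the function $\frac12d(z,\cdot)^2$ has Hessian at most $g$ in the sense of semiconcave functions. It therefore has a continuous upward gradient flow $\Phi_s$, $s\ge0$, and $\Phi_s$ is $e^s$-Lipschitz \cite[Lem.~2.1.4]{Pet}. The point $\Phi_s(x')$ moves along the minimizing geodesic from $z$ to $o$, at distance $e^s(r/\eta-r)$ from $z$. It reaches $o$ at the time $s_*$ given by $e^{s_*}=1/(1-\eta)$.

For $0\le s\le s_*$ the loop $\gamma_s=\Phi_s\circ\gamma$ has length at most
\[
\frac L{1-\eta}\le\frac{2c_1}{\sqrt a}=\frac1{20C_1\sqrt a}.
\]
Its base point lies within $2\eta r$ of $\Phi_s(x')$, and hence within $2r$ of $o$. By \eqref{eq:center} we have $\sqrt Q\le3C_1\sqrt a$ at that point, so the conjugate radius there is at least $1/(15C_1\sqrt a)$. Lemma~\ref{lem:stable} now shows that all the loops $\gamma_s$ are essential.

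\subsubsection*{Step 3: Comparing weighted lengths.}
The final loop $\gamma_{s_*}$ lies within distance $2\eta r+L$ of $o$. By \eqref{eq:center} and \eqref{eq:small}, on this loop
\[
\sqrt Q\le\frac{\sqrt{n+1}+1}{\sqrt\tau}+2\eta C_1\sqrt a\le\frac12\sqrt{\delta a}.
\]
Since $\eta\le\delta/8$, it follows that
\[
\cL_a(\gamma_{s_*},\tau)\le\frac L{(1-\eta)(1-\delta/4)}<\frac L{1-\delta/2}.
\]
In view of \eqref{eq:old}, this contradicts the minimality of $\gamma$.
\end{proof}

\subsection{Persistence of short loops}

We set
\[
y(\tau)=\tau\max_MQ(\cdot,\tau),\qquad\alpha=\frac1{4n+1}.
\]
The next proposition is the main estimate. It says that a large value of $y$ produces a loop that stays short for longer than any fixed power of $y$.

\begin{prop}\label{prop:persist}
There are constants $Y_*,c_2>0$, depending only on $n$, with the following property. Suppose that $y(\tau_0)\ge Y\ge Y_*$ and
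\[
0\le\log(\tau/\tau_0)\le c_2(\log Y)^{1+\alpha}.
\]
Then at time $\tau$ there is an essential loop of length at most $\sqrt{\tau_0}$. In particular $K(\tau)\ge1/\tau_0$.
\end{prop}

\begin{proof}
The last assertion follows from the first one and Lemma~\ref{lem:synge}. Throughout the proof we take $Y_*$ sufficiently large.

\subsubsection*{Step 1: A short loop at the center.}
We work at time $\tau_0$, with a center $o$. Let $p$ be a maximum point of $Q$. By \eqref{eq:center}, the distance $D=d(o,p)$ is at least $\frac12\sqrt{Y\tau_0}$. The ball $B(o,\sqrt{\tau_0})$ lies in the annulus about $p$ with radii $D\pm\sqrt{\tau_0}$. So the Bishop--Gromov inequality gives
\[
\vol B(o,\sqrt{\tau_0})\le\frac{4n\sqrt{\tau_0}}D\vol M\le CY^{-1/2}\tau_0^n .
\]
The radius $r_o=\frac15Q(o)^{-1/2}$ satisfies $c\sqrt{\tau_0}\le r_o\le\sqrt{\tau_0}$, and $\sec\le3Q(o)$ on $B(o,r_o)$. Let $\iota=\min\{\inj(o),r_o\}$. G\"unther's volume comparison gives $\vol B(o,\iota)\ge c\iota^{2n}$, and hence
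\[
\iota\le CY^{-1/(4n)}\sqrt{\tau_0}<\tfrac12r_o .
\]
Thus $\iota=\inj(o)$ is smaller than the conjugate radius at $o$. By Klingenberg's lemma there is a geodesic loop $\gamma$ at $o$ of length $2\iota$. It is essential, and $Q\le2(n+1)/\tau_0$ on it.

\subsubsection*{Step 2: The range of barriers.}
Put
\[
\ell=\frac{\log Y}{5n},\qquad\delta=\ell^{-2\alpha},\qquad a_0=\frac{C_2}{\delta\tau_0},
\]
and define
\[
\Theta(\tau)=\frac1\ell\int_{a_0}^{a_0e^\ell}\theta(a,\tau)\,\frac{da}a .
\]
The integrand is bounded, because essential loops have length at least $2\inj(M,g_\tau)$. For $a\in[a_0,a_0e^\ell]$ the loop of Step 1 lies in $\{Q\le a/2\}$. Therefore $m(a,\tau_0)\le4\iota$, and
\[
a\,m(a,\tau_0)^2\le C\delta^{-1}e^{\ell}Y^{-1/(2n)}=C\ell^{2\alpha}e^{-3\ell/2}\le c_1^2e^{-\ell}.
\]
This shows that $\Theta(\tau_0)\le-\ell/2$.

\subsubsection*{Step 3: Evolution of the average.}
Let $\tau\ge\tau_0$. Every $a\ge a_0$ satisfies $\delta a\tau\ge C_2$. By Corollary~\ref{cor:mono} and Proposition~\ref{prop:regular}, we have $\tau D^+\theta(a,\tau)\le\sqrt{20n\delta}$ for $a\notin\mathcal E$, and $\tau D^+\theta(a,\tau)\le\frac12$ for all $a$. The forward difference quotients of $\theta(a,\cdot)$ at $\tau$ are at most $1/(2\tau)$, again by Corollary~\ref{cor:mono}. So Fatou's lemma applies and gives
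\[
\tau D^+\Theta(\tau)\le\sqrt{20n\delta}+\frac{C\delta^{-2n}}\ell\le C\ell^{-\alpha}.
\]
In the last step we used $4n\alpha-1=-\alpha$. The function $\Theta-\frac12\log\tau$ is nonincreasing, so $\Theta$ has no upward jumps and the Dini inequality can be integrated:
\[
\Theta(\tau)\le-\frac\ell2+C\ell^{-\alpha}\log(\tau/\tau_0).
\]
If $c_2$ is small enough, the right-hand side is negative in the stated range of $\tau$. Then $\theta(a,\tau)<0$ for some $a\ge a_0$, and there is an essential loop of length less than $c_1/\sqrt{a_0}\le\sqrt{\tau_0}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Projective space}

\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
We enlarge $Y_*$ so that $Y_*\ge2$ and $c_2(\log Y)^{1+\alpha}\ge3\log Y$ for all $Y\ge Y_*$.

\subsubsection*{Case 1: $y(\tau)<Y_*$ for all $\tau\ge1$.}
By \eqref{eq:center}, the diameter is at most $D=C\sqrt\tau$, where we may take $C\ge1$. For $r\le D$ the Bishop--Gromov inequality gives
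\[
\vol B(x,r)\ge(r/D)^{2n}\vol M\ge cr^{2n}.
\]
A ball of radius $r>D$ is all of $M$. The scalar curvature cannot be bounded by $r^{-2}$ on such a ball, because the average of $R$ is $n/\tau$. So the solution is $\kappa$-noncollapsed for $\tau\ge1$. By (E) it is a shrinking Fubini--Study metric, which we have excluded.

\subsubsection*{Case 2: $y(\sigma_0)\ge Y_*$ for some $\sigma_0\ge1$.}
Define
\[
Y_j=Y_*^{2^j},\qquad\sigma_{j+1}=\sigma_jY_j^3 .
\]
We claim that $y(\sigma_j)\ge Y_j$ for all $j$. If this holds for $j$, then Proposition~\ref{prop:persist} gives $K(\sigma_{j+1})\ge1/\sigma_j$. Since $Q\ge R/2$, we get
\[
y(\sigma_{j+1})\ge\tfrac12Y_j^3\ge Y_j^2=Y_{j+1},
\]
which proves the claim. Note also that $\sigma_j\le\sigma_0Y_j^3\le Y_j^4$ for large $j$.

Given a large $\tau$, let $j$ be the smallest index with $c_2(\log Y_j)^{1+\alpha}\ge\log\tau$. By minimality, $\log Y_j\le2(c_2^{-1}\log\tau)^{1/(1+\alpha)}$. Since $\frac1{1+\alpha}=1-\frac1{4n+2}$, we obtain
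\begin{equation}\label{eq:sigma}
\sigma_j\le\exp\Big(C(\log\tau)^{1-\frac1{4n+2}}\Big)=o(\tau).
\end{equation}
In particular $0\le\log(\tau/\sigma_j)\le\log\tau\le c_2(\log Y_j)^{1+\alpha}$. So Proposition~\ref{prop:persist} applies with $\tau_0=\sigma_j$ and $Y=Y_j$, and gives
\[
K(\tau)\ge\frac1{\sigma_j},\qquad\inj(M,g_\tau)\le\frac12\sqrt{\sigma_j}.
\]
Applying \eqref{eq:center} at a maximum point of $R$, we also get
\[
\diam(M,g_\tau)\ge\tau\bigg(\sqrt{\frac{K(\tau)}2}-\sqrt{\frac{n+1}\tau}\bigg)\ge\frac\tau{2\sqrt{\sigma_j}}
\]
for large $\tau$. Together with \eqref{eq:sigma}, these are the three estimates. Translating time only affects the constant $C$ and the meaning of ``sufficiently negative''.
\end{proof}

For $\tau\ge1$ we have $Q(\cdot,\tau)\le Q(\cdot,1)$ by \eqref{eq:Q2}. So \eqref{eq:center} also gives the bound $\diam(M,g_\tau)=O(\tau)$ stated in the introduction.

\subsection{Applications}\label{sub:applications}

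We now let $M$ be any compact complex manifold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Mok's theorem \cite{Mok}, at each time the universal cover of $M$ is holomorphically isometric to a product
\[
\bbC^k\times\bbP^{n_1}\times\dots\times\bbP^{n_p}\times N_1\times\dots\times N_q .
\]
Here $\bbC^k$ is flat, each $\bbP^{n_i}$ carries a K\"ahler metric of nonnegative bisectional curvature, and each $N_j$ is an irreducible compact Hermitian symmetric space of rank at least two with a symmetric metric.

The slices of the compact factors do not depend on time. Indeed, the fibers over $\bbC^k$ are the maximal connected compact analytic subsets of the cover. Each fiber is a product of Fano manifolds of Picard number one, and the slices of one factor are the fibers of an extremal contraction. Thus a fixed slice $\bbP^{n_i}\times\{\mathrm{pt}\}$ is a Riemannian factor at all times, and the flow restricts to an ancient solution on it.

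The scalar curvature of this restriction is at most that of $M$. Since $E(t)=|t|^{o(1)}$, the hypothesis and Theorem~\ref{thm:Pn} force the restriction to be a shrinking Fubini--Study metric. So all the factors are symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
If the solution is locally symmetric and not flat, then each of its compact factors is a shrinking K\"ahler--Einstein manifold. Hence $\max R$ is comparable to $|t|^{-1}$. Otherwise Theorem~\ref{thm:main} shows that for every $\varepsilon>0$ we have $\max R(\cdot,t)>|t|^{-\varepsilon}$ for all sufficiently negative $t$. On the other hand, the Harnack inequality (A), which holds on every compact $M$, shows that $\max R$ stays bounded as $t\to-\infty$.
\end{proof}

\begin{thebibliography}{ABDS22}

\bibitem[AB10]{AB} B.~Andrews and P.~Bryan, \emph{Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 419--428.

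\bibitem[ABDS22]{ABDS} S.~Angenent, S.~Brendle, P.~Daskalopoulos and N.~\v{S}e\v{s}um, \emph{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow}, Comm. Pure Appl. Math. \textbf{75} (2022), 1032--1073.

\bibitem[AC25]{AC} V.~Apostolov and C.~Cifarelli, \emph{Hamiltonian $2$-forms and new explicit Calabi--Yau metrics and gradient steady K\"ahler--Ricci solitons on $\bbC^n$}, J. Differential Geom. (2025).

\bibitem[Ban84]{Ban} S.~Bando, \emph{On the classification of three-dimensional compact Kaehler manifolds of nonnegative bisectional curvature}, J. Differential Geom. \textbf{19} (1984), 283--297.

\bibitem[Cao85]{Cao85} H.-D.~Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem[Cao92]{Cao92} H.-D.~Cao, \emph{On Harnack's inequalities for the K\"ahler--Ricci flow}, Invent. Math. \textbf{109} (1992), 247--263.

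\bibitem[CCL24]{CCL} P.-Y.~Chan, R.~J.~Conlon and Y.~Lai, \emph{A family of K\"ahler flying wing steady Ricci solitons}, arXiv:2403.04089.

\bibitem[DHS12]{DHS} P.~Daskalopoulos, R.~Hamilton and N.~\v{S}e\v{s}um, \emph{Classification of ancient compact solutions to the Ricci flow on surfaces}, J. Differential Geom. \textbf{91} (2012), 171--214.

\bibitem[DZ18]{DZ} Y.~Deng and X.~Zhu, \emph{A note on compact $\kappa$-solutions of K\"ahler--Ricci flow}, arXiv:1811.08859.

\bibitem[Fut88]{Fut} A.~Futaki, \emph{K\"ahler--Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

\bibitem[Gro81]{Gro} M.~Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. \textbf{56} (1981), 179--195.

\bibitem[GM83]{GM} M.~Gromov and V.~D.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

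\bibitem[Ham95]{Ham} R.~S.~Hamilton, \emph{An isoperimetric estimate for the Ricci flow on the two-sphere}, in: Modern methods in complex analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 191--200.

\bibitem[JST23]{JST} W.~Jian, J.~Song and G.~Tian, \emph{Finite time singularities of the K\"ahler--Ricci flow}, arXiv:2310.07945.

\bibitem[Li20]{Li} Y.~Li, \emph{Ancient solutions to the K\"ahler Ricci flow}, arXiv:2008.06951.

\bibitem[Mok88]{Mok} N.~Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem[Ni05]{Ni} L.~Ni, \emph{Ancient solutions to K\"ahler--Ricci flow}, Math. Res. Lett. \textbf{12} (2005), 633--653.

\bibitem[Per02]{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Pet07]{Pet} A.~Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, Int. Press, 2007, 137--201.

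\bibitem[ST08]{ST} N.~\v{S}e\v{s}um and G.~Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu \textbf{7} (2008), 575--587.

\bibitem[Sha77]{Sha} V.~A.~Sharafutdinov, \emph{The Pogorelov--Klingenberg theorem for manifolds homeomorphic to $\mathbb R^n$}, Sibirsk. Mat. Zh. \textbf{18} (1977), 915--925.

\bibitem[Tra26]{Tran} H.~Tran, \emph{A structure theory for steady K\"ahler--Ricci soliton surfaces}, arXiv:2612.02051.

\bibitem[Zha26]{Zhang} W.~Zhang, \emph{Complete K\"ahler steady solitons on complex surfaces with nonnegative bisectional curvature}, arXiv:2612.24669.

\end{thebibliography}

\end{document}
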